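\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ini}{in}
\newcommand{\cm}{Cohen-Macaulay}
\newcommand{\dis}{{\mathrm{dis}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
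\newcommand{\HH}{\mathcal H}

\begin{document}
\sloppy
\begin{center}
\LARGE On the discrete counterparts of arbitrary \cm{} Hodge algebras
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A$ be a Hodge algebra over a field $k$, not necessarily square-free
or graded. Let $N$ be the nilradical of its discrete counterpart and write
$A_\dis/N=k[\Delta]$. We prove that
$\depth A_\dis=\min\{\depth A,\depth N\}$.
If $A$ is \cm{} and $N$ has depth at least $s-1$ at the faces of
codimension $s$, we prove that the faces of $\Delta$ of codimension at most
$s$ form a \cm{} poset. Up to subdivision, every pure complex with this
property arises in this way. The same results hold for arbitrary initial
ideals of homogeneous ideals.
\end{abstract}
\medbreak\noindent
Hodge algebras, \cm{} posets, initial complexes, local cohomology

\section{Introduction}

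A Hodge algebra, in the sense of De Concini, Eisenbud and Procesi
\cite{dep}, is an algebra $A$ with a basis of standard monomials and with
rules for straightening the other monomials. Setting the other monomials
equal to zero gives the discrete counterpart $A_\dis$. If $N$ is the
nilradical of $A_\dis$, then $A_\dis/N$ is the Stanley-Reisner ring of a
simplicial complex $\Delta$, which we call the complex of $A$.

Suppose that $A$ is graded and \cm{}. The following is known about its
combinatorial data.
\begin{itemize}
\item
If $A$ is square-free and $\core A_\dis$ is Buchsbaum, then $A_\dis$ is
\cm{}. This is the main theorem of Miyazaki \cite[Theorem 5.5]{miy}.
\item
The Buchsbaum hypothesis can be dropped. Indeed, Conca and Varbaro \cite{cv}
proved that passing to an initial ideal preserves the Hilbert functions of
local cohomology whenever the initial ideal is square-free or, more
generally, defines a cohomologically full ring.
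\item
Without any further hypothesis, $\Delta$ is connected in codimension one.
This is due to Varbaro \cite{var}, following work of Kalkbrener and
Sturmfels \cite{ks}. A version for local rings is in \cite{drv}.
\end{itemize}
In the first statement, square-freeness cannot simply be omitted
\cite[Remark 5.7]{miy}. Even the radical of an initial ideal of a \cm{}
ideal may fail to be \cm{}, as an example of Conca shows
\cite[Example 2.14]{var}.

In this article we assume neither square-freeness nor a grading. We show that
any failure of the \cm{} property of $\Delta$ forces a larger failure for
$N$. Thus the three conclusions above become the extreme cases of one
inequality.

In Section \ref{sec ex}, we give examples which show that this inequality is
sharp. In Section \ref{sec weight}, we realize $A_\dis$ as an associated
graded ring of $A$.

Section \ref{sec main} contains the main results. Depth is measured at the
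maximal ideal generated by the poset. We first prove that
\[
\depth A_\dis=\min\{\depth A,\ \depth N\}.
\]
Let $P_m(\Delta)$ be the poset of faces with at least $m$ vertices, and let
$\nu_m$ be the least depth of a localization of $N$ at a face with exactly
$m$ vertices. Theorem \ref{thm main} states that
\[
\depth k[P_m(\Delta)]\ \geq\ \min\{\depth A-m+1,\ \nu_m+2\}.
\]
So if $A$ is \cm{}, $d=\dim A_\dis$ and $\nu_m\geq d-m-1$, then
$P_m(\Delta)$ is \cm{}. For $m=d-1$ the hypothesis on $N$ is empty and we
recover Varbaro's theorem. For $m=1$ the conclusion is that $\Delta$ is
\cm{}. The hypothesis then holds if, at each vertex, $A_\dis$ is either
reduced or has depth at least its dimension minus one. In particular,
Miyazaki's theorem holds for all Hodge algebras once its conclusion is read
as a statement on $\Delta$.

In Section \ref{sec conv}, we prove the converse for every $1\leq m<d$.
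If $\Delta$ is pure and $P_m(\Delta)$ is \cm{}, then a subdivision of
$\Delta$ is the complex of a \cm{} homogeneous Hodge algebra with
$\nu_m\geq d-m-1$. So the hypotheses impose no further topological
restriction on $\Delta$.

As in \cite{miy}, we work with the local cohomology of a Rees algebra. The
idea of lifting cohomology classes to all thickenings of the special fibre
is taken from \cite{cv}, which builds on \cite{kk}, \cite{ddm} and
\cite{lyu}. In our situation not all classes lift. We combine those which do
with Faltings' annihilator theorem and a comparison of weights.

\section{Preliminaries}

Throughout, $k$ is a field, and simplicial (co)homology has coefficients in
$k$. See \cite{bh} for Stanley-Reisner rings. We use the following
conventions.
\begin{itemize}
\item
Posets and complexes are finite. Topological terms applied to a poset $P$
refer to its order complex, whose Stanley-Reisner ring is denoted by $k[P]$.
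The open intervals of $P$ are the sets $\{z\in P\mid x<z<y\}$ with $x<y$ in
$P\cup\{-\infty,\infty\}$.
\item
$\|\Delta\|$ is the geometric realization of $\Delta$, and
$P_m(\Delta)=\{\sigma\in\Delta\mid |\sigma|\geq m\}$, ordered by inclusion.
\item
$S=k[X_1,\ldots,X_n]$. For $\sigma\subseteq\{1,\ldots,n\}$ we put
$X_\sigma=\prod_{i\in\sigma}X_i$ and $\fp_\sigma=(X_i\mid i\notin\sigma)$.
\item
For a finitely generated $\ZZ^n$-graded $S$-module $M$ we put
\[
\depth_\sigma M=\depth M_{\fp_\sigma}
=\inf\{i\mid H^i_{\fp_\sigma}(M_{X_\sigma})\neq0\}
\]
and $\depth M=\depth_\emptyset M$. The zero module has depth $\infty$.
For $\sigma\in\Delta$ we have
$\depth_\sigma k[\Delta]=\depth k[\link\sigma]$.
\end{itemize}

\begin{definition}
Let $A$ be a commutative algebra generated by a family
$H=\{x_1,\ldots,x_n\}$ carrying a partial order, and let $\Sigma$ be a proper
ideal of monomials on $H$. Monomials outside $\Sigma$ are called standard.
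We call $A$ a Hodge algebra generated by $H$ and governed by $\Sigma$ if the
following hold.
\begin{itemize}
\item[(H1)]
The standard monomials form a basis of $A$.
\item[(H2)]
If $\mu$ is a minimal generator of $\Sigma$ and $x\in H$ divides $\mu$, then
every standard monomial occurring in the expansion of $\mu$ is divisible by
some $y<x$.
\end{itemize}
We put $A_\dis=S/J$, where $J$ is generated by $\Sigma$. We call $A$
square-free if $\Sigma$ is generated by square-free monomials.
\end{definition}

Let $\core H$ be the set of elements dividing some minimal generator of
$\Sigma$, and let $\core A=A/(H\setminus\core H)A$. We shall need the
following facts.

\begin{fact}[{\cite[Proposition 1.2]{dep}, \cite[Lemma 2.9]{miy}}]
\label{f quot}
Let $\Omega$ be a poset ideal of $H$, or let $\Omega=H\setminus\core H$. Then
$A/\Omega A$ is a Hodge algebra generated by $H\setminus\Omega$, whose
standard monomials are those of $A$ not involving $\Omega$. In the second
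case $\Omega$ is an $A$-regular sequence.
\end{fact}

\begin{fact}[{Hochster, see \cite[Section 5.3]{bh}}]
\label{f hoch}
Let $a\in\ZZ^n$ and $\sigma=\supp a$. Then $H^i_{\fp_\emptyset}(k[\Delta])_a$
is isomorphic to $\tilde H^{i-|\sigma|-1}(\link\sigma)$ if $a\leq0$ and
$\sigma\in\Delta$, and is zero otherwise. Hence
$\depth k[\Delta]\geq\lambda$ if and only if $\tilde H^j(\link\sigma)=0$ for
all $\sigma\in\Delta$ and $j<\lambda-|\sigma|-1$. This condition depends only
on $\|\Delta\|$.
\end{fact}

\begin{fact}[{see \cite{bgs} and \cite[Chapter 5]{bh}}]
\label{f cm}
A poset is \cm{} if and only if the reduced homology of each open interval
vanishes below its dimension. Links and joins of \cm{} complexes are \cm{},
and so are rank-selected subposets of Boolean lattices. The union of two
\cm{} complexes of dimension $d-1$ is \cm{} if their intersection is \cm{}
of dimension at least $d-2$.
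\end{fact}

\begin{fact}[{see \cite[Section 9.3]{bs}}]
\label{f depth}
If $M$ is a finitely generated module over a Noetherian ring and
$\fp\subseteq\fq$ are primes, then
$\depth M_\fq\leq\depth M_\fp+\height(\fq/\fp)$.
\end{fact}

\begin{fact}[{Faltings \cite{fal}, see \cite[Section 9.5]{bs}}]
\label{f falt}
Let $T$ be a quotient of a regular local ring, $\fa$ a proper ideal of $T$
and $t\in T$. Suppose that $\depth T_\fq+\height((\fa+\fq)/\fq)>i$ for every
prime $\fq$ not containing $t$. Then a power of $t$ annihilates $H^i_\fa(T)$.
\end{fact}

\section{Examples of \cm{} Hodge algebras whose complexes are not \cm{}}
\label{sec ex}

Let $\Gamma$ be a \cm{} complex of dimension $d-1\geq1$, and let $L_1$, $L_2$
be \cm{} subcomplexes of dimension $d-2$. Attach cones over $L_1$ and $L_2$
to $\Gamma$, with new vertices $y_1$ and $y_2$. The Stanley-Reisner ring $A$
of the resulting complex is \cm{} of dimension $d$, by Fact \ref{f cm}.

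Let $H$ consist of $x=y_1+y_2$, $u=y_2$ and the vertices of $\Gamma$, with
$x$ as the least element. Then $A$ has a basis consisting of the monomials
\[
\mu\ \ (\supp\mu\in\Gamma),\quad
x^{j+1}\mu\ \ (\supp\mu\in L_1\cup L_2),\quad
ux^j\mu\ \ (\supp\mu\in L_1\cap L_2),
\]
where $j\geq0$. The straightening relations with non-zero right side are
$u^2=xu$ and relations $u\mu=x\mu$ with $\supp\mu\in L_2\setminus L_1$. So $A$
is a Hodge algebra, with
\[
\Delta=\Gamma\cup\bigl(x*(L_1\cup L_2)\bigr),\qquad
N\simeq k[L_1\cap L_2][x].
\]

\begin{example}
\label{ex sharp}
Let the facets of $\Gamma$ be the sets of $d$ consecutive elements of
$\{1,\ldots,2d-2\}$. Let $L_1$ and $L_2$ be the simplices on the first and on
the last $d-1$ vertices. Adjoin $e\geq0$ indeterminates $z_1,\ldots,z_e$ to
$A$ and to $H$. The new Hodge algebra is \cm{} of dimension $d+e$, and
$N\simeq k[x,z_1,\ldots,z_e]$. So $\nu_m=e+1-m$ for $1\leq m\leq e+1$.

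The face $\sigma=\{x,z_1,\ldots,z_e\}$ has a disconnected link. Hence so does
a saturated chain of $P_m(\Delta)$ from an $m$-element face to $\sigma$. This
chain has $e+2-m$ elements, and Fact \ref{f hoch} gives
\[
\depth k[P_m(\Delta)]\leq\nu_m+2,
\]
however large $d$ is. Thus the constant $2$ in our inequality cannot be
increased, for any $m$ and any finite value of $\nu_m$.
\end{example}

\begin{example}
\label{ex unmixed}
Let $\Gamma$ be a $3$-ball. Let $L_1$, $L_2$ be discs in its boundary whose
union is an annulus and whose intersection consists of two disjoint discs.
Then $N$ and $k[\Delta]$ are unmixed of dimension $4$, so $A_\dis$ has no
embedded primes. But $\Delta$ is not \cm{}, since the link of $x$ is an
annulus.
\end{example}

\begin{remark}
A Noetherian ring is reduced if and only if it is generically reduced and has
no embedded primes. By Example \ref{ex sharp} with $d\geq3$ and Example
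\ref{ex unmixed}, neither of these two conditions on $A_\dis$ suffices by
itself to make $\Delta$ \cm{}.
\end{remark}

\section{Weight filtrations}
\label{sec weight}

The examples lead to the following question.

\begin{prob}
Let $A$ be a \cm{} Hodge algebra. What do the local depths of $N$ imply
about $\Delta$?
\end{prob}

We study it in a setting which also covers initial ideals.

\begin{definition}
Let $A$ be a $k$-algebra generated by $x_1,\ldots,x_n$, with
$\fm=(x_1,\ldots,x_n)\neq A$. Give each $x_i$ a positive integer weight
$w_i$. For $j\in\ZZ$, let $F_j$ be the ideal spanned by the monomials of
weight at least $j$. If the kernel $J$ of the natural surjection
$S\to\bigoplus_jF_j/F_{j+1}$ is a monomial ideal, we call $B=S/J$ a
\emph{monomial degeneration} of $A$.
\end{definition}

We write $\depth A$ for $\depth A_\fm$. Since
$F_{j\max w_i}\subseteq\fm^j\subseteq F_j$, we have $\dim B=\dim A_\fm$.
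For a Hodge algebra, $\fm=HA$ is a maximal ideal by Fact \ref{f quot}.

Without a grading, repeated straightening need not terminate. The next lemma
replaces termination.

\begin{lemma}
\label{l cont}
Let $A$ be a Hodge algebra over $k$, and let $V_j$ be the span of the
standard monomials with at least $j$ factors. Then $V_j$ contains a power of
$\fm$.
\end{lemma}
\begin{proof}
We use induction on $|H|$ and then on $j$. The cases $H=\emptyset$ and $j=0$
are trivial. Let $x$ be a minimal element of $H$. By (H2), every minimal
generator of $\Sigma$ divisible by $x$ is zero in $A$. So the product of $x$
and a standard monomial is standard or zero, and $xV_{j-1}\subseteq V_j$.

Choose $a$ with $\fm^a\subseteq V_{j-1}$. By the Artin-Rees lemma, there is
$b\geq j$ with $\fm^b\cap xA\subseteq x\fm^a$. By the inductive hypothesis
for $A/xA$, there is $c\geq b$ with $\fm^c\subseteq V_b+xA$. Since
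$V_b\subseteq\fm^b$, we get
\[
\fm^c\subseteq V_b+(\fm^b\cap xA)\subseteq V_b+xV_{j-1}\subseteq V_j.
\qedhere
\]
\end{proof}

The first part of the following is a one-step form of the degeneration in
\cite[Theorem 3.1]{dep}.

\begin{prop}
\label{p degen}
If $A$ is a Hodge algebra over $k$, then $A_\dis$ is a monomial degeneration
of $A$. If $I\neq S$ is homogeneous for a positive grading of $S$, then
$S/\ini(I)$ is a monomial degeneration of $S/I$ for every monomial order.
\end{prop}
\begin{proof}
Number $H$ so that $x_i<x_j$ implies $i<j$. Take an integer $D\geq2$ larger
than the number of factors of every minimal generator of $\Sigma$, and put
$w_i=D^{n-i}$. By (H2), straightening such a generator strictly increases
weight. So a non-standard monomial of weight $j$ lies in $F_{j+1}$.

Let $U_j$ be the span of the standard monomials of weight at least $j$. It
follows that $F_j=U_j+F_l$ for all $l\geq j$. For large $l$, Lemma
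\ref{l cont} gives $F_l\subseteq V_j\subseteq U_j$. Hence $F_j=U_j$, and the
standard monomials of weight $j$ form a basis of $F_j/F_{j+1}$. This proves
the first assertion.

For the second, choose $v\in\NN^n$ such that $\ini(I)$ is generated by the
forms of highest $v$-weight of the elements of $I$. Put $w_i=c\deg X_i-v_i$
with $c\gg0$. The form of highest $v$-weight of a homogeneous polynomial is
its form of lowest $w$-weight, so $J=\ini(I)$.
\end{proof}

\begin{remark}
Even a square-free Hodge algebra need not have its discrete counterpart as a
Gr\"obner degeneration. The ring
\[
k[x,y,z,u,v]/(yz,\ zu-xzv,\ yv-xyu)
\]
is an algebra with straightening laws on the poset with least element $x$
and relations $y<u$, $v<u$, $v<z$. One checks (H1) by grading it by the
degrees in $y$ and $z$. A monomial order selecting $zu$ and $yv$ would satisfy
$u\succ xv\succ x^2u$, which is impossible.
\end{remark}

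\section{The nilradical controls the depth of the complex}
\label{sec main}

In this section $B=S/J$ is a monomial degeneration of $A$, with weight vector
$w$. We put
\[
N=\sqrt J/J,\qquad k[\Delta]=B/N,\qquad \delta=\depth A,\qquad d=\dim B.
\]
Consider the extended Rees algebra
\[
R=\bigoplus_{j\in\ZZ}F_jt^{-j}\subseteq A[t,t^{-1}],\qquad \deg t=-1.
\]
It is a quotient of $S[t]$ by $X_i\mapsto x_it^{-w_i}$. The element $t$ is a
non-zero-divisor, $R/tR=B$ and $R_t=A[t,t^{-1}]$. Put
$\fM=(X_1,\ldots,X_n,t)R$.

\begin{lemma}
\label{l ann}
Let $\fb$ be a proper monomial ideal of $S$, $c=\dim S/\fb$ and
$\fa=(\fb,t)R$. If $i\leq\delta-c$, then a power of $t$ annihilates
$H^i_\fa(R)$.
\end{lemma}
\begin{proof}
Let $\fq\subseteq\fM$ be a prime not containing $t$, and put
$\fp=\fq\cap A\subseteq\fm$. The map $A_\fp\to R_\fq$ is flat, and its closed
fibre is regular of dimension $\epsilon\in\{0,1\}$. So
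$\depth R_\fq=\depth A_\fp+\epsilon$. Counting transcendence degrees gives
$\dim R/\fq=\dim A/\fp+1-\epsilon$. By Fact \ref{f depth},
\[
\depth R_\fq+\dim R/\fq\geq\delta+1.
\]
The image of $\fa$ in the catenary local domain $(R/\fq)_\fM$ has height at
least $\dim R/\fq-c$. So Fact \ref{f falt}, applied to $R_\fM$, shows that a
power of $t$ annihilates $H^i_\fa(R)_\fM$.

The annihilator of a non-zero homogeneous element of $H^i_\fa(R)$ is a proper
graded ideal containing a power of $t$. It is therefore contained in $\fM$.
So such an element stays non-zero after localizing at $\fM$, and the lemma
follows.
\end{proof}

\begin{lemma}
\label{l key}
Let $\fb$ be a proper square-free monomial ideal of $S$, let
$\sigma\in\Delta$, and let $i<\delta-\dim S/\fb$. Suppose that
$H^i_\fb(k[\Delta]_{X_\sigma})_a\neq0$ for some $a\in\ZZ^n$ with $a\leq0$.
Then $H^{i-1}_\fb(B_{X_\sigma})_b\neq0$ for some $b\in\ZZ^n$ with
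$w\cdot b<w\cdot a$.
\end{lemma}
\begin{proof}
Put $\fa=(\fb,t)R$ and $\HH^j(M)=H^j_\fa(M)_{X_\sigma}$. Let $C$ be the
\v Cech complex of $S_{X_\sigma}$ on the monomial generators of $\fb$. If a
power of $t$ annihilates $M$, then $\HH^j(M)=H^j(C\otimes_SM)$.

The terms of $C$ are direct sums of modules $S_{X_\tau}$. The summands with
$\tau\notin\Delta$ form a subcomplex. Let $\bar C$ be the quotient by it. For
$\tau\notin\Delta$ and $l\geq1$, the monomial $X_\tau$ is nilpotent in
$R/t^lR$. So we have maps of complexes
\[
\bar C\longrightarrow C\otimes R/t^lR\longrightarrow C\otimes B
\longrightarrow C\otimes k[\Delta].
\]
Let $\tau\in\Delta$. Since $a\leq0$, the space $(S_{X_\tau})_a$ is zero unless
$\supp a\subseteq\tau$. In that case it is spanned by the unit $X^a$, which
is non-zero in $B_{X_\tau}$ and in $k[\Delta]_{X_\tau}$. Thus
$\bar C_a\simeq(C\otimes B)_a\simeq(C\otimes k[\Delta])_a$. Hence there is a
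non-zero $\eta\in\HH^i(B)_a$ which lifts to $\HH^i(R/t^lR)$ for every $l$.

By Lemma \ref{l ann}, some $t^e$ annihilates $\HH^i(R)$ and $\HH^{i+1}(R)$.
Consider the commutative diagram
\[
\begin{array}{ccccccccc}
0&\to&R&\xrightarrow{\ t^{e+1}\ }&R&\to&R/t^{e+1}R&\to&0\\
&&\downarrow{\scriptstyle t^e}&&\|&&\downarrow\\
0&\to&R&\xrightarrow{\ \ t\ \ }&R&\to&B&\to&0.
\end{array}
\]
It shows that the connecting map $\partial$ of the lower row sends $\eta$ into
$t^e\HH^{i+1}(R)=0$. So $\eta$ is the image of a homogeneous element
$\xi\in\HH^i(R)$ of degree $w\cdot a$.

Let $h\geq0$ be maximal with $t^h\xi\neq0$. Then $t$ annihilates $t^h\xi$, so
$t^h\xi=\partial\zeta$ with $\zeta\in\HH^{i-1}(B)$. As $\partial$ raises the
degree by one, we may take $\zeta$ of degree $w\cdot a-h-1$. Any non-zero
$\ZZ^n$-homogeneous component of $\zeta$ gives the required $b$.
\end{proof}

We first apply this lemma to the ideals $\fp_\sigma$.

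\begin{prop}
\label{p link}
Let $\sigma\in\Delta$ and $e=\delta-|\sigma|$. Then
\begin{enumerate}
\item[\rm(1)]
$\min\{e,\depth_\sigma B\}=\min\{e,\depth_\sigma N\}$,
\item[\rm(2)]
$\depth k[\link\sigma]\geq\min\{e,\depth_\sigma N+1\}$.
\end{enumerate}
In particular, every facet of $\Delta$ has at least $\delta$ vertices.
\end{prop}
\begin{proof}
Put $i=\depth k[\link\sigma]$. We use the long exact sequence of local
cohomology of $0\to N\to B\to k[\Delta]\to0$ at $\fp_\sigma$. If $i\geq e$,
then (2) is trivial, and $N$ and $B$ have the same local cohomology in degrees
less than $e$. This gives (1).

Suppose that $i<e$. By Fact \ref{f hoch}, the module
$H^i_{\fp_\sigma}(k[\Delta]_{X_\sigma})$ is non-zero in some degree $a\leq0$.
Lemma \ref{l key} with $\fb=\fp_\sigma$ gives $\depth_\sigma B<i$. The long
exact sequence then gives $\depth_\sigma N=\depth_\sigma B<i$, which proves
(1) and (2).

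If $\sigma$ is a facet, then $i=0$, so (2) forces $e\leq0$.
\end{proof}

For every monomial ideal one has $\depth k[\Delta]\geq\depth B$ \cite{htt}.
The next theorem shows that this inequality is strict whenever the
degeneration loses depth.

\begin{thm}
\label{thm formula}
We have $\depth B=\min\{\depth A,\depth N\}$. If $\depth B<\depth A$, then
$\depth B<\depth k[\Delta]$.
\end{thm}
\begin{proof}
The prime $\fq=\fm[t,t^{-1}]\cap R$ satisfies $R/\fq=k[t]$ and
$\depth R_\fq=\delta$. By Fact \ref{f depth},
$\depth B+1=\depth R_\fM\leq\delta+1$. Now apply Proposition \ref{p link} with
$\sigma=\emptyset$.
\end{proof}

Next we apply Lemma \ref{l key} to the ideal of a skeleton. Here the
comparison of weights is needed.

\begin{lemma}
\label{l skel}
Let $1\leq m\leq d$, and let $\fb$ be generated by all $X_\sigma$ with
$|\sigma|=m$.
\begin{enumerate}
\item[\rm(1)]
$H^i_\fb(k[\Delta])_0\simeq\tilde H^{i-1}(P_m(\Delta))$, where $0\in\ZZ^n$.
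\item[\rm(2)]
If $b\in\ZZ^n$ and $b_v<0$, then
\[
H^i_\fb(B)_b\simeq\bigoplus_{|\sigma|=m,\ v\in\sigma}
H^{i-1}_{\fp_\sigma}(B_{X_\sigma})_b.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Cover $P_m(\Delta)$ by the cones
$\{\tau\in\Delta\mid\tau\supseteq\sigma\}$ with $\sigma\in\Delta$ and
$|\sigma|=m$. A family of these cones has a common element exactly when the
union of the corresponding sets $\sigma$ is a face, and then the intersection
is a cone. So the degree $0$ part of the \v Cech complex is the augmented
cochain complex of the nerve, shifted by one. The nerve theorem gives (1).

(2) Let $\fb'$ be generated by the $X_\sigma$ with $|\sigma|=m$ and
$v\notin\sigma$. The \v Cech complex of $\fb$ is the tensor product of that of
$\fb'$ and that of the remaining generators. In the resulting double complex,
the cohomology of the $j$-th column is a direct sum of modules
$H^\bullet_{\fb'}(B_{X_\tau})$. Here $\tau$ is the union of $j$ distinct
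$m$-element sets containing $v$.

The column $j=0$ is zero in degree $b$, because $X_v$ is not inverted in it.
If $j\geq2$, then $|\tau\setminus\{v\}|\geq m$, so $\fb'S_{X_\tau}$ is the unit
ideal and the column is exact. If $j=1$, then
$\fb'S_{X_\tau}=\fp_\tau S_{X_\tau}$. This proves (2).
\end{proof}

We can now prove the main theorem. Put
\[
\nu_m=\min\{\depth_\sigma N\mid\sigma\in\Delta,\ |\sigma|=m\}.
\]

\begin{thm}
\label{thm main}
Let $B$ be a monomial degeneration of $A$, for instance the discrete
counterpart of an arbitrary Hodge algebra $A$ over $k$. Then
\[
\depth k[P_m(\Delta)]\geq\min\{\depth A-m+1,\ \nu_m+2\}
\qquad(1\leq m\leq d).
\]
For $m=1$ this says that $\depth k[\Delta]\geq\min\{\depth A,\ \nu_1+2\}$.
\end{thm}
\begin{proof}
Put $P=P_m(\Delta)$ and let $\lambda$ be the right side. By Fact \ref{f hoch},
we must show that $\tilde H^j(\link_P\gamma)=0$ for every chain $\gamma$ of $P$
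and every $j<\lambda-|\gamma|-1$.

First let $\gamma=\emptyset$, and suppose that $\tilde H^{i-1}(P)\neq0$ with
$i<\lambda$. Take $\fb$ as in Lemma \ref{l skel}. Then
$H^i_\fb(k[\Delta])_0\neq0$, and $i<\delta-\dim S/\fb$ because
$\dim S/\fb=m-1$. By Lemma \ref{l key}, $H^{i-1}_\fb(B)_b\neq0$ for some $b$
with $w\cdot b<0$. As the weights are positive, $b$ has a negative entry. By
Lemma \ref{l skel}(2), there is a face $\sigma$ with $|\sigma|=m$ and
$\depth_\sigma B\leq i-2<\lambda-2$. But Proposition \ref{p link}(1) gives
\[
\depth_\sigma B\geq\min\{\delta-m,\nu_m\}\geq\lambda-2,
\]
a contradiction.

Now let $\gamma\neq\emptyset$, with largest element $\tau$. By Fact
\ref{f depth}, $\depth_\tau N\geq\nu_m-|\tau|+m$. So Proposition
\ref{p link}(2) gives
\[
\depth k[\link_\Delta\tau]\geq\lambda-|\tau|+m-1,
\]
and $\link_\Delta\tau$ has no reduced cohomology below degree
$\lambda-|\tau|+m-2$. Let $L$ be the link of $\gamma$ in
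$\{\tau'\in P\mid\tau'\subseteq\tau\}$. By Fact \ref{f cm}, $L$ is \cm{} of
dimension $|\tau|-m-|\gamma|$. The complex $\link_P\gamma$ is the join of $L$
and the barycentric subdivision of $\link_\Delta\tau$. So it has no reduced
cohomology below degree
\[
(|\tau|-m-|\gamma|)+(\lambda-|\tau|+m-2)+1=\lambda-|\gamma|-1.
\]

The last assertion holds because the order complex of $P_1(\Delta)$ is the
barycentric subdivision of $\Delta$.
\end{proof}

\begin{cor}
\label{c cm}
Suppose that $A_\fm$ is \cm{}. Then $\Delta$ is pure. If $\nu_m\geq d-m-1$,
then $P_m(\Delta)$ is \cm{}. The condition on $\nu_m$ is equivalent to
\[
\depth B_{\fp_\sigma}\geq\dim B_{\fp_\sigma}-1
\]
for all faces $\sigma$ with $m$ vertices at which $B$ is not reduced.
\end{cor}
\begin{proof}
We have $\delta=d$, so $\Delta$ is pure by Proposition \ref{p link}. Thus
$\dim k[P_m(\Delta)]=d-m+1$, and Theorem \ref{thm main} applies. Since
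$\dim B_{\fp_\sigma}=d-m$, the equivalence follows from Proposition
\ref{p link}(1).
\end{proof}

In particular, we obtain the following extension of
\cite[Theorem 5.5]{miy}.

\begin{cor}
\label{c miy}
Let $A$ be a \cm{} Hodge algebra, not necessarily graded.
\begin{enumerate}
\item[\rm(1)]
Suppose that the base ring is a field. Suppose that, at each vertex of its
complex, $\core A_\dis$ is reduced or has depth at least its local dimension
minus one. Then $A_\dis/N$ is \cm{}. This applies whenever $\core A_\dis$ is
Buchsbaum.
\item[\rm(2)]
If $A$ is square-free, over any Noetherian base ring, then $A_\dis$ is \cm{}.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By Fact \ref{f quot}, $\core A$ is a \cm{} Hodge algebra. Its discrete
counterpart is $\core A_\dis$, over which $A_\dis$ is a polynomial ring. If
$\core A_\dis$ has dimension $0$, there is nothing to prove. Otherwise apply
Corollary \ref{c cm} with $m=1$ to $\core A$. A Buchsbaum ring is \cm{} on its
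punctured spectrum, so it satisfies the hypothesis.

(2) As $A$ is faithfully flat over the base ring, the base ring and all fibres
of $A$ are \cm{}. The fibres are Hodge algebras governed by $\Sigma$. By (1),
all fibres of the flat algebra $A_\dis$ are \cm{}. Hence so is $A_\dis$.
\end{proof}

\section{Unfolding a poset}
\label{sec conv}

In this section we prove the converse of Corollary \ref{c cm}. A Hodge algebra
is called homogeneous if it is graded with all elements of $H$ in degree one.

\begin{thm}
\label{thm conv}
Let $\Delta$ be a pure complex of dimension $d-1$ and let $1\leq m<d$. The
following are equivalent.
\begin{enumerate}
\item[\rm(1)]
$P_m(\Delta)$ is \cm{} over $k$.
\item[\rm(2)]
Some subdivision of $\Delta$ is the complex of a \cm{} Hodge algebra over $k$
with $\nu_m\geq d-m-1$.
\item[\rm(3)]
Some subdivision of $\Delta$ is the complex of a monomial degeneration, with
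$\nu_m\geq d-m-1$, of a \cm{} $k$-algebra.
\end{enumerate}
The algebra in {\rm(2)} can be taken to be reduced, homogeneous and governed
by an ideal generated by quadratic monomials.
\end{thm}

We shall remove a small subpolyhedron from $\|\Delta\|$ so that the rest is
acyclic, and then split the vertices lying in it. This requires several lemmas.

We use barycentric coordinates on $\|\Delta\|$. Let $Y$ be the set of points
with fewer than $m$ non-zero coordinates. Inside the barycentric subdivision,
$\|P_m(\Delta)\|$ is the set of points whose $m$ largest coordinates are equal.
Define a retraction
\[
r\colon\|\Delta\|\setminus Y\longrightarrow\|P_m(\Delta)\|
\]
by lowering every coordinate which exceeds the $m$-th largest one to that
value, and then rescaling. The segment from $x$ to $r(x)$ lies in one fibre of
$r$. So $r^{-1}(U)$ deformation retracts to $U$ for every
$U\subseteq\|P_m(\Delta)\|$.

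Call a point of $\|\Delta\|$ \emph{good} if its local homology vanishes below
degree $d-1$. In any subdivision, an interior point of a face $\tau$ is good if
and only if $\link\tau$ has no reduced homology below degree $d-|\tau|-1$.

\begin{lemma}
\label{l top}
$P_m(\Delta)$ is \cm{} if and only if all points outside $Y$ are good and
$\tilde H_j(\|\Delta\|\setminus Y)=0$ for $j<d-m$. If $P_m(\Delta')$ is \cm{}
for some subdivision $\Delta'$ of $\Delta$, then so is $P_m(\Delta)$.
\end{lemma}
\begin{proof}
The open intervals of $P_m(\Delta)$ are rank-selected subposets of Boolean
lattices, face posets of links of faces with at least $m$ vertices, and
$P_m(\Delta)$ itself. So the first assertion follows from Fact \ref{f cm}.

Let $Y'\supseteq Y$ be the corresponding set for $\Delta'$. Every face of
$\Delta$ with at least $m$ vertices has an interior point outside $Y'$. Hence
all points outside $Y$ are good. We pass from $\|\Delta\|\setminus Y'$ to
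$\|\Delta\|\setminus Y$ by adding open simplices $\tau$ of $\Delta'$ with
$|\tau|<m$, in order of decreasing dimension. By excision, the relative
homology of one step in degree $j$ is $\tilde H_{j-1}(\link_{\Delta'}\tau)$.
This vanishes unless $j=d-|\tau|>d-m$. So the homology in degrees less than
$d-m$ does not change.
\end{proof}

\begin{lemma}
\label{l KZ}
Suppose that $m\geq2$ and that $P_m(\Delta)$ is \cm{}. Then there are a
subdivision $K$ of $\Delta$ and an induced subcomplex $Z$ of $K$ with the
following properties.
\begin{enumerate}
\item[\rm(a)]
$\|K\|\setminus\|Z\|$ is acyclic.
\item[\rm(b)]
$\link_Kp$ is \cm{} for every $p\in K\setminus Z$.
\item[\rm(c)]
Every $q\in Z$ satisfies $|q|\leq m$. If $|q|=m$, then $\link_Kq$ is the
boundary complex of a simplicial polytope of dimension $d-m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a maximal set of facets of the order complex of $P_m(\Delta)$ with
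linearly independent boundaries. Take an interior point $z_i$ in each of the
other facets. As $P_m(\Delta)$ has reduced homology only in the top degree,
removing the points $z_i$ from $\|P_m(\Delta)\|$ leaves an acyclic space.

Each $z_i$ is interior to a facet of $\Delta$. Its largest coordinates are
indexed by a set $\sigma_i$ of exactly $m$ vertices, and
\[
r^{-1}(z_i)=\{\theta z_i+(1-\theta)y\mid
0<\theta\leq1,\ y\in\|\partial\sigma_i\|\}.
\]
So $Y\cup\bigcup_ir^{-1}(z_i)$ is a compact subpolyhedron of dimension at most
$m-1$ with acyclic complement. Choose a subdivision $K$ in which it is the
realization of a subcomplex $Z$. After a barycentric subdivision, $Z$ is
induced. Then (a) holds, and (b) holds because all points outside $Y$ are good.

If $q\in Z$ and $|q|=m$, then the interior of $q$ misses $Y$, so it lies in the
interior of a facet of $\Delta$. Thus $\link_Kq$ is a PL sphere of dimension
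$d-m-1$. Subdividing $K$ barycentrically replaces these links by their
barycentric subdivisions. By a theorem of Adiprasito and Izmestiev \cite{ai},
every sufficiently high iterated barycentric subdivision of a PL sphere is the
boundary complex of a simplicial polytope. So (c) holds after finitely many
further subdivisions.
\end{proof}

\begin{lemma}
\label{l filter}
Let $L$ be a pure complex whose facets have $e$ vertices, $O$ a non-empty set
of its vertices, and $W$ the poset of faces meeting $O$. Suppose that
$\link_Lp$ is \cm{} for all $p\in W$. Then the maximal chains of $W$ have $e$
elements, and every non-empty chain has a \cm{} link in $W$. If $W$ is
acyclic, then it is \cm{}.
\end{lemma}
\begin{proof}
A maximal chain runs from a vertex in $O$ to a facet, adding one vertex at each
step. By Fact \ref{f cm}, it remains to show that each open interval other than
$(-\infty,\infty)$ has reduced homology only in the top degree.

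An interval $(p,p')$ is a sphere, and $(p,\infty)$ is the face poset of
$\link_Lp$. If $p\subseteq O$, then $(-\infty,p)$ is a sphere. Otherwise it is
contractible, by the homotopies $\tau\supseteq\tau\cap O\subseteq p\cap O$.
\end{proof}

Fix $K$ and $Z$ as in Lemma \ref{l KZ}. Put $P=P_1(K)$, $Q=P_1(Z)$ and
$W=P\setminus Q$. Call the vertices of $K$ outside $Z$ \emph{outer}. Since $Z$
is induced, $W$ consists of the faces containing an outer vertex. For $q\in Q$,
let $E(q)$ be the set of outer vertices $v$ with $q\cup\{v\}\in K$. It is
non-empty, since no facet of $K$ lies in $Z$.

Define a poset
\[
P'=W\cup\{(q,v)\mid q\in Q,\ v\in E(q)\},
\]
whose order relations are the following.
\begin{itemize}
\item $p<p'$ if $p,p'\in W$ and $p\subsetneq p'$.
\item $(q,v)<(q',v)$ if $q\subsetneq q'$.
\item $(q,v)<p$ if $p\in W$ and $q\cup\{v\}\subseteq p$.
\end{itemize}

\begin{lemma}
\label{l unfold}
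$k[P']$ is \cm{} of dimension $d$.
\end{lemma}
\begin{proof}
The order complex of $W$ is a deformation retract of $\|K\|\setminus\|Z\|$. So
$W$ is \cm{} of dimension $d-1$, by Lemmas \ref{l KZ} and \ref{l filter}.

We use the following result \cite[Corollary 6.7]{miy}. Let $L$ be a \cm{} poset
with a least element and let $I$ be a poset ideal of $L$. Form $L\uplus I$ by
adding a copy $I^*$ of the poset $I$, with $\alpha^*<\beta$ whenever
$\alpha\leq\beta$ in $L$. Then $L\uplus I$ is \cm{}.

For an outer vertex $v$, put $W_v=\{p\in W\mid v\in p\}$, and let $T_v$ consist
of $W_v$ and all pairs $(q,v)\in P'$. Let $L$ be the poset of all faces of
$\link_K\{v\}$, including $\emptyset$, and let $I=L\cap Z$. Then $L$ is \cm{}
of dimension $d-1$. The maps $p\mapsto p\setminus\{v\}$ and $(q,v)\mapsto q^*$
identify $W_v$ with $L$, and $T_v$ with the complement of the least element
$\emptyset^*$ in $L\uplus I$. So $W_v$ and $T_v$ are \cm{} of dimension $d-1$.

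Every chain of $P'$ lies in $W$ or in some $T_v$. Moreover $T_v$ meets the union
of $W$ and any of the other $T_{v'}$ exactly in $W_v$. Attaching the $T_v$ one
at a time and using Fact \ref{f cm}, we obtain the lemma.
\end{proof}

Put $A=k[P']$, with variables $y_\alpha$ for $\alpha\in P'$. Choose a total
order on each $E(q)$. Let $H$ consist of the elements
\[
x_p=y_p\ \ (p\in W),\qquad
x_q=\sum_{v\in E(q)}y_{(q,v)}\ \ (q\in Q),\qquad
u_{q,v}=y_{(q,v)},
\]
where $u_{q,v}$ is defined when $v$ is not the first element of $E(q)$. For
such a pair put
\begin{align*}
\Lambda_{q,v}&=\{p\in W\mid p\supseteq q\cup\{v,v'\}
\text{ for some $v'$ preceding $v$ in $E(q)$}\},\\
\Gamma_{q,v}&=\{q'\in Q\mid q'\subseteq q\}\cup\Lambda_{q,v}.
\end{align*}
Let $\Sigma$ be generated by the following quadratic monomials.
\begin{itemize}
\item $x_px_{p'}$, where $p$ and $p'$ are incomparable in $P$.
\item All products of two elements $u_{q,v}$, including squares.
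\item $u_{q,v}x_p$, where $p\in P\setminus\Gamma_{q,v}$.
\end{itemize}

Grade $A$ by $\NN^P$, with $\deg y_p=\varepsilon_p$ and
$\deg y_{(q,v)}=\varepsilon_q$, where the $\varepsilon_p$ are the unit vectors.
Order $H$ first by degree, following a linear extension of $P$. Among the
elements of degree $\varepsilon_q$, let $x_q$ be the least, and put
$u_{q,v'}<u_{q,v}$ when $v$ precedes $v'$ in $E(q)$.

\begin{lemma}
\label{l hodge}
$A$ is a homogeneous Hodge algebra generated by $H$ and governed by $\Sigma$.
Its complex is the barycentric subdivision of $K$, and
$N\simeq\bigoplus_{q,v}k[\Gamma_{q,v}]$ as a module, up to shifts of degree.
\end{lemma}
\begin{proof}
We check (H1) in each degree $a\in\NN^P$. If $\supp a$ is not a chain, then
$A_a=0$ and there is no standard monomial of degree $a$. If $\supp a$ is a
chain in $W$, then $x^a$ is the only standard monomial of degree $a$, and it is
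a basis of $A_a$.

Otherwise let $q$ be the largest element of $Q\cap\supp a$. Let $E_a$ be the
set of those $v\in E(q)$ which lie in every member of $W\cap\supp a$. It is
non-empty. The space $A_a$ has a basis of monomials $f_v$, $v\in E_a$, where
$f_v$ is obtained by lifting each $q'\in Q\cap\supp a$ to $(q',v)$. The standard
monomials of degree $a$ are
\[
x^a=\sum_{v\in E_a}f_v
\quad\text{and}\quad
u_{q,v}x^{a-\varepsilon_q}=f_v
\ \ (\text{$v\in E_a$ not the first element of $E_a$}).
\]
They form a basis of $A_a$.

For (H2), it suffices to consider the generators of $\Sigma$ which are non-zero
in $A$. There are three kinds.
\begin{itemize}
\item
In degree $2\varepsilon_q$ we have $u_{q,v}^2=x_qu_{q,v}$, and $x_q<u_{q,v}$.
\item
In degree $\varepsilon_{q'}+\varepsilon_q$ with $q'\subsetneq q$ in $Q$, a
non-standard monomial has a factor $u_{q',v}$. Every standard monomial of this
degree is divisible by $x_{q'}$, which is smaller than both factors.
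\item
In degree $\varepsilon_q+\varepsilon_p$ with $q\subsetneq p\in W$, the generator
is $u_{q,v}x_p$, where $v$ is the first outer vertex of $p$ in the order of
$E(q)$. Then
\[
u_{q,v}x_p=x_qx_p-\sum_{v'}u_{q,v'}x_p,
\]
where $v'$ runs over the other outer vertices of $p$. The elements $x_q$ and
$u_{q,v'}$ are smaller than $u_{q,v}$ and $x_p$.
\end{itemize}
So (H2) holds. The description of $\Sigma$ gives
$A_\dis=k[P]\oplus\bigoplus u_{q,v}k[\Gamma_{q,v}]$, where the second summand is
an ideal of square zero. This proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm conv}]
Proposition \ref{p degen} gives (2)$\Rightarrow$(3). Corollary \ref{c cm} and
Lemma \ref{l top} give (3)$\Rightarrow$(1).

Assume (1). If $m=1$, take the discrete algebra $k[P_1(\Delta)]$. If $m\geq2$,
take $A=k[P']$, with the orders on the sets $E(q)$ chosen as follows.

If $|q|<m$, the order is arbitrary. If $|q|=m$, then every vertex of $\link_Kq$
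is outer. So the elements $v\in E(q)$ correspond to the facets $G_v$ of the
polytope dual to the one in Lemma \ref{l KZ}(c). By the theorem of Bruggesser
and Mani \cite{bm}, we can order them so that each $G_v$ after the first meets
the union of the earlier facets in a ball or sphere of dimension $d-m-2$. (The
sphere of dimension $-1$ is empty.) The poset $\Lambda_{q,v}$ is opposite to the
poset of non-empty faces of this intersection. So $k[\Lambda_{q,v}]$ is \cm{} of
dimension $d-m-1$ when $|q|=m$.

By Lemmas \ref{l unfold} and \ref{l hodge}, it remains to show the following:
for every chain $\gamma$ of $m$ elements in $\Gamma_{q,v}$, the
Stanley-Reisner ring of its link in $\Gamma_{q,v}$ has depth at least $d-m-1$.

If $\gamma$ misses $\Lambda_{q,v}$, then $|q|=m$ and $\gamma$ is a maximal chain
of non-empty subsets of $q$. Its link is $\Lambda_{q,v}$, which we have just
treated.

Suppose that $\gamma$ meets $\Lambda_{q,v}$. This poset is isomorphic to the
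poset of those faces of the \cm{} complex $\link_K(q\cup\{v\})$ which contain a
predecessor of $v$. By Lemma \ref{l filter}, its maximal chains have $d-|q|-1$
elements and $\gamma\cap\Lambda_{q,v}$ has a \cm{} link in it. The order complex
of $\Gamma_{q,v}$ is the join of that of $\Lambda_{q,v}$ and the barycentric
subdivision of the simplex $q$. So the link of $\gamma$ is \cm{}, and its facets
have $d-1-m$ vertices. This completes the proof.
\end{proof}

\begin{remark}
The subdivision is used to make $Z$ a subcomplex and to verify (H2). We do not
know whether, for $m\geq2$, one can always take $\Delta$ itself in
Theorem \ref{thm conv}(2).
\end{remark}

\end{document}
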